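# A logarithmic scaling law at band merging in the quasiperiodically driven logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Lyapunov exponent behaves when two bands merge in a logistic map driven by narrow pulses at the golden mean frequency. Let $\delta$ be the distance from the crisis. Before it, the exponent lies below its critical value by an amount of order $\sqrt{|\delta|}$. After it, the exponent rises by an amount of order $\sqrt\delta\,\ln(1/\delta)$, with an explicit coefficient set by the parity of Fibonacci return times, and almost every orbit converges to a one-band strange nonchaotic attractor. The results are proved for most members of a family of very small smooth perturbations of the pulse, and for $|\delta|$ down to a scale smaller than every power of the pulse width.

## I. INTRODUCTION

A quasiperiodically driven map can have an attractor that contracts nearby orbits and yet is not a continuous curve. These strange nonchaotic attractors (SNAs) [1] take part in crises like those of chaotic attractors. In the driven logistic map the two bands of a doubled torus can collide with the unstable torus between them and merge into one [2]. Mergings and widenings have been studied in several driven systems [3–6].

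The Lyapunov exponent $\Lambda$ is the usual order parameter for these transitions. Negi, Prasad and Ramaswamy [3] found numerically that $\Lambda$ falls when two bands merge. They attributed this to a transfer of measure into the contracting region, and proposed that it is typical of SNA mergings. At the intermittency transition, a power-law fit to $\Lambda$ gave the exponent $0.37$, while the time between bursts scaled with an exponent near $1/2$ [5].

Rigorous results are fewer. Keller [7] treated pinched systems. Bjerklöv [8] constructed a SNA in the logistic map with a sharply peaked forcing, at a parameter where a torus touches a repelling curve. Ohlson Timoudas [9] found power laws for the distance and the slope as that parameter is approached. Square-root behaviour of the exponent is known at a loss of reducibility [10] and at the edge of certain Schrödinger spectra [11]. For invertible circle maps, SNAs exist on parameter sets of positive measure [12], including a recent case in which a peaked forcing moves orbits between two attracting curves [13]. We know of no earlier derivation of a scaling law for $\Lambda$ beyond a band merging.

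In this paper we obtain such a law, on both sides of the crisis, for a pulsed forcing. The exponent increases through the merging, and beyond it the singularity is not a pure power. The logarithm arises because the orbit switches between bands, and its coefficient can be found because the rotation is reversible.

The use of a narrow peak follows [8]. To reach infinite times we perturb the forcing by a random series of bumps, a device introduced for Schrödinger operators by Chulaevsky [14]; see also [15].

The model is set up in Sec. II. The theorem is stated and proved in Sec. III, and its scope is discussed in Sec. IV.

## II. MODEL

We consider
$$x_{n+1}=a(\theta_n)\,x_n(1-x_n),\qquad \theta_{n+1}=\theta_n+\omega \bmod 1,\qquad \omega=\tfrac{\sqrt5-1}{2},\tag{1}$$
with $a=\bar a+\xi$. Here $\xi$ is a small perturbation, specified below, and
$$\bar a(\theta)=\alpha+\beta\cos^2\frac{\pi\theta}{2w}\ \text{ on } W=[-w,w],\qquad \bar a(\theta)=\alpha\ \text{ elsewhere}.$$
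For $w=1/2$ and $\xi=0$ this is the cosine modulation of [3]. We take $w$ small. The finite-time and asymptotic exponents are
$$\lambda_N=\frac1N\sum_{n=1}^N\ln|a(\theta_n)(1-2x_n)|,\qquad \Lambda=\lim_{N\to\infty}\lambda_N .$$
Constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $w$ and $\delta$.

**The undriven map.** Let $f(x)=\alpha x(1-x)$ with $3<\alpha<1+\sqrt5$. The fixed point $z=1-1/\alpha$ has multiplier $-m$, where $m=\alpha-2>1$. There is a two-cycle $\frac12<p_0<z<p_1$ with multiplier $\mu=4+2\alpha-\alpha^2\in(0,1)$. It attracts every orbit in $(0,1)$ that does not land on $z$. Indices of $p_j$ are taken modulo 2.

The immediate basins are $B_0=(1/\alpha,z)$ and $B_1=(z,b)$, where $f(b)=1/\alpha$ and $f^2(b)=z$. Let $b'\in(p_1,b)$ satisfy $f(b')=\frac12$. Since $f$ maps $[\frac12,\frac\alpha4]$ into $(\frac12,\frac\alpha4]$, the only points of $B_0\cup B_1$ whose orbits meet $\frac12$ are $\frac12$ and $b'$. Put
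$$\Lambda_0=\tfrac12\ln\mu,\qquad \kappa=1-\frac{\Lambda_0}{\ln m}.$$
We fix $\alpha$ such that
$$b/p_1<\min(z/p_0,\ 4/\alpha).\tag{2}$$
This open condition holds at $\alpha=3.2$. There $p_{0,1}=(21\mp\sqrt{21})/32$, $z=11/16$, $b=(8+\sqrt{39})/16$ and $\kappa=\ln3/\ln\frac65$.

**The crisis.** The pulse sends $p_j$ to $y_j(\theta)=p_{j+1}\bar a(\theta)/\alpha$. Write
$$\beta=\beta_c+\delta,\qquad \beta_c=\alpha(b/p_1-1).$$
For small $|\delta|$, condition (2) keeps $y_1$ in a compact part of $[p_0,z)$. The point $y_0$ passes $b'$ transversally at two angles $\pm\theta_*$. For $\delta>0$ it also exceeds $b$ on an interval $I=(-r,r)$ of length
$$\ell=2r=\frac{4w}{\pi}\arcsin\sqrt{\delta/\beta}\ \asymp\ w\sqrt\delta .$$
For $\delta\le0$ we set $I=\emptyset$.

A point just above $b$ is attracted to the cycle in step with $p_0$ rather than $p_1$. The band label of an orbit therefore follows the rule
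$$j_{n+1}=j_n+1\ \text{ if }\theta_n\notin I,\qquad j_{n+1}=0\ \text{ if }\theta_n\in I.\tag{3}$$
For $\delta>0$, let $n(\theta)\ge1$ be the least integer with $\theta-n(\theta)\omega\in I$. After one visit to $I$ we have $j_n=j(\theta_n)$, where $j(\theta)=0$ if $n(\theta)$ is odd and $j(\theta)=1$ otherwise. Put $s(\theta)=(-1)^{j(\theta)}$ for $\delta>0$, and $s=0$ for $\delta\le0$.

**The predicted exponent.** Choose $u_0,u_1$ with $u_0-u_1=\ln|f'(p_0)|-\Lambda_0$, and let $u(x)=u_j$ near $p_j$. Define
$$\Psi(x)=\lim_{n\to\infty}\big[\ln|(f^n)'(x)|-n\Lambda_0+u(f^n(x))\big].$$
Up to constants, this is the logarithm of the derivative of the Koenigs linearization. It is smooth at every point that is attracted to the cycle without meeting $\frac12$, and
$$\ln|f'|=\Lambda_0+\Psi-\Psi\circ f.\tag{4}$$
The functions $G_j(\theta)=\Psi(y_j(\theta))-u_{j+1}$ are even and vanish outside $W$. We set
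$$\Lambda^*(\delta)=\Lambda_0+\int\Big[\ln\frac{\bar a}{\alpha}+\frac{G_0+G_1}{2}+s\,\frac{G_0-G_1}{2}\Big]d\theta,\qquad \Lambda_c=\Lambda^*(0).\tag{5}$$

**The perturbation.** Let
$$L_0=\lceil e^{w^{-1/3}}\rceil,\qquad L_{k+1}=L_k^3,\qquad \sigma_k=e^{-(\ln L_k)^2},\qquad M_k=20L_{k+2}.$$
Fix a smooth function $0\le\chi\le1$, equal to 1 on $[-1,1]$ and supported in $(-2,2)$. With periodized bumps, put
$$\xi(\theta)=\sum_{k\ge0}\sigma_k\sum_{i=1}^{M_k}\xi_{k,i}\,\chi(M_k\theta-i),$$
where the $\xi_{k,i}$ are independent and uniform on $[-1,1]$. Then $\xi$ is $C^\infty$ and $|\xi|\le5\sigma_0$. Each of its derivatives is smaller than any power of $w$ as $w\to0$. The function $\xi$ is chosen once, so the system (1) is deterministic. We write $\mathbb P_k$ and $\mathbb E_k$ for probability and expectation over the variables of level $k$.

All orbits in $(0,1)$ enter a fixed compact invariant interval $X\subset(0,1)$. Preimages of null sets are null, so we may assume $x_0\in X$.

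The distance from $n\omega$ to the integers is at least $1/(3n)$. Hence any $L_{k+2}$ consecutive angles are more than $6/M_k$ apart. Each bump of level $k$ meets at most one of them, and each angle lies on the plateau of its nearest bump. Once all the other variables are fixed, the corresponding values $a(\theta_n)$ are thus independent and uniform on intervals of length $2\sigma_k$. In particular $x_{n+1}$ has conditional density at most $C/\sigma_k$, and
$$\mathbb P_k\big(|\ln|f'(x_{n+1})||>t\ \big|\ x_0,\dots,x_n\big)\le Ce^{-t}/\sigma_k.\tag{6}$$

**Two facts about the rotation.** First, Koksma's inequality and the discrepancy bound for quadratic irrationals [16] give, for $\omega'=\omega$ or $2\omega$,
$$\Big|\sum_{n<N}g(\theta+n\omega')-N\int g\Big|\le C\,\mathrm{Var}(g)\ln(N+1).\tag{7}$$

Second, let $F_k$ be the Fibonacci numbers, with $F_1=F_2=1$. Slater's three gap theorem [17] describes the first returns to an interval of small length $\ell\in(\omega^k,\omega^{k-1}]$. The return times are $F_k$, $F_{k+1}$ and $F_{k+2}$, on sets of measure $\ell-\omega^k$, $\ell-\omega^{k+1}$ and $\omega^{k-1}-\ell$ respectively.

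Since $F_k$ is even exactly when $3\mid k$, the points with odd return time have measure
$$\nu(\ell)=\max\big(\omega^q,\ 2\ell-\omega^{q-3}\big)\qquad\text{for }\ \omega^q<\ell\le\omega^{q-3},\ \ 3\mid q.\tag{8}$$
Thus $\omega^2\ell\le\nu\le\ell$. The number $\nu$ is the frequency with which the rule (3) switches bands.

## III. RESULTS AND DISCUSSION

By a SNA we mean an attracting invariant graph with negative exponent that does not agree almost everywhere with a continuous curve.

**Theorem.** *Assume (2). There are $\delta_0,w_0>0$ with the following property. Let $w<w_0$ and $L_0^{-1/5}\le|\delta|\le\delta_0$. Then, for $\xi$ in a set of probability at least $1-2/L_0$:*

*(a) If $\delta<0$, almost every orbit converges to a pair of disjoint continuous curves that the map interchanges.*

*(b) If $\delta>0$, almost every orbit converges to a single measurable invariant graph. On no interval does this graph agree almost everywhere with a continuous function.*

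*(c) The exponent $\Lambda$ exists and has the same negative value for almost every orbit, and $|\Lambda-\Lambda^*(\delta)|\le L_0^{-1/5}$. Moreover*
$$\Lambda_c-\Lambda\ \asymp\ w\sqrt{|\delta|}\qquad(\delta<0),\tag{9}$$
$$\Lambda-\Lambda_c=\frac{\kappa}{2}\,\nu(\ell)\,\ln\frac1\delta+O\big(w\sqrt\delta\big)\qquad(\delta>0).\tag{10}$$

Since $\nu\asymp w\sqrt\delta$, the first term of (10) dominates, and $\Lambda>\Lambda_c$ after the merging.

In Sec. III A we prove (9) and (10) for $\Lambda^*$. In Secs. III B and III C we compare $\Lambda^*$ with the exponents of actual orbits. The attractors are constructed in Sec. III D.

### A. From two bands to one: the scaling law

**Lemma 1.** *(i) Near $b'$, the function $\Psi(y)-\ln|y-b'|$ is smooth. Near $b$,*
$$\Psi(y)=-\kappa\ln|y-b|+O(1),\qquad |\Psi^{(i)}(y)|\le C|y-b|^{-i}\quad(i=1,2).$$

*(ii) For $0<t<t'<b-b'$, we have $\Psi(b-t)-\Psi(b-t')\ge2\ln(t'/t)$.*

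*Proof.* The statement at $b'$ follows by applying (4) twice.

Near $z$ choose a coordinate $\zeta$ with $\zeta\circ f=-m\zeta$. By (4) and the definition of $\kappa$, the function $\Psi-\ln|\zeta'|+\kappa\ln|\zeta|$ is $f$-invariant. On each side of $z$ it is therefore a smooth periodic function of $\ln|\zeta|$. This gives the bounds at $z$, and (4) carries them to $b$ because $(f^2)'(b)\ne0$.

On $(b',b)$ no iterate of $f$ has a critical point. The iterates have negative Schwarzian derivative, so $|(f^n)'|^{-1/2}$ is convex there. Hence $e^{-\Psi/2}$ is convex, and by (i) it tends to 0 at $b$. It follows that $e^{-\Psi(b-t)/2}/t$ is nondecreasing in $t$, which is (ii). ∎

**Proposition 2.** *For $0<|\delta|\le\delta_0$, the relations (9) and (10) hold with $\Lambda^*$ in place of $\Lambda$.*

*Proof.* **The terms without $s$.** With $t=\pi\theta/2w$,
$$b-y_0=\frac{p_1}{\alpha}\big(\beta_c\sin^2t-\delta\cos^2t\big).$$
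We compare the integrals in (5) at $\delta$ and at $0$. Fix a small $t_0>0$. The integrals of $\ln(\bar a/\alpha)$ and $G_1$ change by $O(w|\delta|)$. On $|t|\ge t_0$, the function $G_0$ has only two logarithmic singularities, which move by $O(\delta)$ in $t$. Its integral there changes by $O(w|\delta|\ln(1/|\delta|))$.

On $C\sqrt{|\delta|}\le|t|\le t_0$, Lemma 1(i) shows that $G_0$ changes by $O(|\delta|/t^2)$. On $|t|\le C\sqrt{|\delta|}$, both versions of $G_0$ equal $\kappa\ln(1/|\delta|)$ plus a function whose absolute value has bounded mean. The total change is therefore $O(w\sqrt{|\delta|})$.

If $\delta<0$, then $b-y_0$ increases at every $|t|\le t_0$, and it at least doubles for $|t|\le c\sqrt{|\delta|}$. By Lemma 1(ii) the total change is at most $-cw\sqrt{|\delta|}$. This proves (9).

**The term with $s$.** Let $\delta>0$ and $G=G_0-G_1$. It remains to show that
$$\int sG=\kappa\,\nu\ln(1/\delta)+O(\ell).\tag{11}$$
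Let $I_R\subset I$ be the set with first return time $R$, so that $R\asymp1/r$ when $I_R$ is nonempty. The sets $I_R+n\omega$, $1\le n\le R$, partition the circle up to finitely many points. On them $s=(-1)^{n+1}$. Hence
$$\int sG=\sum_R\sum_{n=1}^R(-1)^{n+1}g_{R,n},\qquad g_{R,n}=\int_{I_R+n\omega}G .$$
Reflection reverses orbits of the rotation and preserves $I$. It therefore maps $I_R+n\omega$ onto $I_R+(R-n)\omega$. Since $G$ is even, $g_{R,n}=g_{R,R-n}$ for $0\le n\le R$.

*Odd return times.* The terms $n$ and $R-n$ cancel, leaving $g_{R,R}=\int_{I_R}G$. On $I$, Lemma 1 gives
$$G=\kappa\ln(1/\delta)+O\big(1+|\ln(1-\theta^2/r^2)|\big).$$
The odd return times thus contribute exactly the right side of (11).

*Even return times.* We show that these contribute $O(\ell)$. Let $D(\theta)$ be the distance to $Z=\{0,\pm\theta_*\}$. By Lemma 1, $|G^{(i)}|\le CD^{-i}$ for $i=1,2$ wherever $D\ge2r$. At $\pm w$ the derivative $G'$ is continuous and $G''$ merely jumps.

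Near each $v\in Z$, replace $G$ by the constant $G(v+4r)$ for $D\le2r$, and interpolate with a smooth cutoff on $2r\le D\le4r$. The singularities are logarithmic, so the resulting function $H$ satisfies
$$\int|G-H|\le Cr,\qquad |H^{(i)}|\le C(D+r)^{-i}\quad(i=1,2).$$
The sets $I_R+n\omega$ are disjoint. It therefore suffices to prove
$$\sum_{n=1}^R(-1)^nH(\theta+n\omega)=O(1)\quad\text{uniformly in }\theta.\tag{12}$$

Write $R=F_k$ and $P=F_{k-1}$. Then $P$ is odd, $|R\omega-P|\le1/R$, and $P^2\equiv\pm1\pmod R$. Relabel the terms by $i\equiv nP\pmod R$. Then $(-1)^n=(-1)^i$, and $n=n_i\in\{1,\dots,R\}$ satisfies $n_i\equiv\pm iP$. For $t_i=\theta+i/R$ we have
$$\sum_iR^{-2}\big(D(t_i)+r\big)^{-2}=O(1).\tag{13}$$
By Taylor's formula and (13), the sum in (12) equals
$$\sum_i(-1)^iH(t_i)+(R\omega-P)\sum_i(-1)^i\frac{n_i}{R}H'(t_i)+O(1).$$
Since $R$ is even, the first sum equals $\frac14\sum_i(-1)^i\,[2H(t_i)-H(t_{i-1})-H(t_{i+1})]$. This is $O(1)$ by (13).

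For the second sum, take $J\le R$ consecutive indices $i$, and separate the even from the odd ones. In each class, $n_i/R$ is an arithmetic progression modulo 1 with step $\pm2P/R$. It stays within $O(1/J)$ of a progression with step $\pm2\omega$. Applying (7) to indicators of intervals, and allowing for this displacement, shows that its sum is half the number of terms plus $O(\ln(J+1))$. The partial sums of $(-1)^in_i/R$ are therefore $O(\ln(J+1))$.

Cut the circle into six arcs, at the points of $Z$ and midway between them. On each arc, sum by parts, starting from the endpoint in $Z$. At the $J$th point $|H'|\le CR/J$, and the increment of $H'$ is at most $CR/J^2$. The second sum is therefore
$$O\Big(R+R\sum_J J^{-2}\ln(J+1)\Big)=O(R).$$
Multiplying by $|R\omega-P|\le1/R$ proves (12), and with it (11). ∎

### B. From single kicks to finite-time exponents

From now on $w$ and $\delta$ are as in the theorem. In this subsection $L=L_0$ and $\sigma=\sigma_0$. For small $w$ and any fixed $C$,
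$$e^{-c/w}\ll\sigma^C,\qquad \sigma\ll L^{-C}.$$

A *kick* is a time $n$ with $\theta_n\in W$. The *gap* between consecutive kicks has length $\asymp1/w$. An orbit is *settled in band $j$* at a kick if $|x_n-p_j|\le\sigma^{1/2}$.

A kick is *exceptional* if $\theta_n$ is within $L^{-2}$ of $\pm\theta_*$ or, when $\delta>0$, of $\pm r$. At other kicks $y_0$ is at least $L^{-3}$ from $b$ and from $b'$. Any $L$ consecutive times contain at most four exceptional kicks.

Fix a small $d>0$, and put $V_j=\{x:\ e^{u_j}|x-p_j|\le d\}$. Measure distance near $p_j$ by $e^{u_j}|dx|$. By (4), $f$ has derivative $e^{\Lambda_0}$ on the cycle in this metric. For small $d$, the maps applied between kicks therefore send $V_j$ into $V_{j+1}$. They also contract by $e^{\Lambda_0/2}$ on the concentric intervals three times as long.

**Lemma 3.** *Let $n<n'$ be consecutive kicks.*

*(i) Suppose the orbit is settled in band $j_n$ at time $n$, and $|y_0(\theta_n)-b|\ge L^{-3}$. Then $x_t\in V_{j_t}$ for $n+C\ln L\le t\le n'$, with $j_t$ given by (3), and the orbit is settled at time $n'$. If the kick $n$ is not exceptional, then also*
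$$\sum_{t=n+1}^{n'}\ln|f'(x_t)|=(n'-n)\Lambda_0+G_{j_n}(\theta_n)+u_{j_n+1}-u_{j_{n'}+1}+O(\sigma^{1/4}).$$

*(ii) For any $x_n\in X$, the orbit is settled at time $n'$ with conditional $\mathbb P_0$-probability at least $1-\sigma$.*

*Proof.* (i) We have $x_{n+1}=y+O(\sigma^{1/2})$, where $y=y_{j_n}(\theta_n)$. The $f$-orbit of $y$ comes well inside $V_0\cup V_1$ within $C\ln L$ steps, in the band prescribed by (3). During this time the two orbits separate by at most $\sigma^{1/2}L^C$. Afterwards both are contracted, so that $|x_{n'}-p_{j_{n'}}|\le C\sigma$.

At a nonexceptional kick the $f$-orbit of $y$ stays at least $cL^{-3}$ from $\frac12$. Its sum of logarithms then differs from the true sum by $O(\sigma^{1/4})$. Summing (4) along it gives the formula.

(ii) The interval $X$ contains finitely many preimages of $z$, and $f'\neq0$ along their orbits. Fix any sequence of parameters within $5\sigma$ of $\alpha$. By compactness, points outside small neighbourhoods of these preimages enter $V_0\cup V_1$ in a bounded time.

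Each of these neighbourhoods is mapped diffeomorphically, in bounded time, into an interval about $z$ on which all the maps expand. The points that remain in that interval for $t$ steps have measure $O(e^{-ct})$. Those that leave it enter $V_0\cup V_1$ in a bounded further time.

Thus all of $X$, apart from a set of measure $O(e^{-c/w})$, is captured in the first half of the gap, and is settled by its end. Given the later parameters, $x_{n+1}$ has density at most $C/\sigma$. The claim follows. ∎

Let $K$ be the closure of the set of $(\theta,x)$ with $\theta\notin W$ and
$$x\in V_{j(\theta)}\ \ (\delta>0),\qquad x\in V_0\cup V_1\ \ (\delta<0).$$
Write $A_N[\psi]=N^{-1}\sum_{n=1}^N\psi(\theta_n,x_n)$, and let $\psi^*=\Lambda^*-\int\ln(\bar a/\alpha)$.

**Proposition 4.** *For every initial point, and all values of the variables of levels $k>0$,*
$$\big|\mathbb E_0A_L[\ln|f'|]-\psi^*\big|\le L^{-1/2},\qquad \big|\mathbb E_0A_L[1_K]-1\big|\le w^{1/2}.$$

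*Proof.* Discard the incomplete gaps at both ends, the first complete gap, and the gap after each exceptional kick. These contain $O(1/w)$ times. By (6), their expected contribution to the sum of logarithms is $O(w^{-1}\ln(1/\sigma))$.

By Lemma 3(ii), with probability $1-O(\sigma)$ the orbit is settled at the end of each discarded complete gap. The complementary event contributes negligibly, by (6) and the Cauchy–Schwarz inequality.

At most five stretches remain. On a stretch of length $N$, Lemma 3(i) telescopes to
$$N\Lambda_0+\sum_n G_{j_n}(\theta_n)+O(1).$$
The stretch avoids the exceptional intervals, so we may replace $G_0$ on each of them by an endpoint value. Its variation is then $O(\ln L)$, and the change has $L^1$ norm $O(L^{-2}\ln L)$.

For $\delta<0$ the labels alternate. Applying (7) with $\omega'=2\omega$ to the even and the odd times gives $N\psi^*+O(\ln^2L)$.

For $\delta>0$ we have $j_n=j(\theta_n)$ after the first $C/\ell$ steps of the stretch. The function $j(\theta)$ has $O(1/\ell)$ jumps, so (7) gives $N\psi^*+O(\ell^{-1}\ln^2L)$. Since $\ell\ge cwL^{-1/10}$, the first estimate follows.

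For the second estimate, each kick costs $O(\ln L)$ times outside $K$. There are $O(wL)$ kicks, so the fraction lost is $O(w^{2/3})$. The discarded times and the initial parts of the stretches are negligible. ∎

The perturbation has been used only to recover from a bad initial point or an exceptional kick. For $\xi=0$ and $x_0$ on the cycle, the same proof gives $\lambda_L=\Lambda^*+O(L^{-1/2})$ for all $\theta_0$ outside a set of measure $O(1/L)$.

### C. From finite-time to asymptotic exponents

**Lemma 5.** *Let $\psi$ be $\ln|f'|$ or $1_K$. Let $\bar\psi$ and $e_0$ be the corresponding value and error bound in Proposition 4. For $\xi$ in a set of probability at least $1-1/L_0$, almost every orbit satisfies*
$$\limsup_{N\to\infty}|A_N[\psi]-\bar\psi|\le e_0+5L_0^{-1/4}.$$

*Proof.* Put $e_{k+1}=e_k+4L_k^{-1/4}$. Call a choice of the variables of levels below $k$ *good* if
$$|\mathbb E_kA_{L_k}-\bar\psi|\le e_k$$
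for every initial point and all values of the levels above $k$. For $k=0$ this is Proposition 4. Fix a good choice.

*Concentration.* Let $L_{k+1}\le N\le L_{k+2}$, and truncate $\psi$ from below at $-L_k^{1/4}$. By (6), this changes conditional means by less than $1/L_k$. Except with probability $\exp(-L_k^{1/4}/2)$, it changes no term of $A_N$.

Split the $N$ times into blocks of length $L_k$. There are at least $L_k^2$ complete blocks, and the remainder is negligible. Different blocks use disjoint variables of level $k$. Given the past, each block average therefore has mean within $e_k+1/L_k$ of $\bar\psi$, and it is $O(L_k^{1/4})$ in size. Azuma's inequality gives
$$\mathbb P_k\big(|A_N-\bar\psi|>e_k+2L_k^{-1/4}\big)\le q_k:=\exp(-L_k^{1/5}).\tag{14}$$

*Passage to the next level.* Set the levels above $k+1$ to zero, and take a grid of initial points with mesh $\sigma_{k+1}^2$. Average (14), with $N=L_{k+1}$, over level $k+1$. Now apply Markov's inequality at each grid point. We exclude a set of level $k$ variables of probability at most
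$$C\sigma_{k+1}^{-4}\,q_k^{1/2}\le\frac1{2L_k}.$$
Outside this set, the event in (14) has $\mathbb P_{k+1}$-probability at most $q_k^{1/2}$ at every grid point.

Next take an arbitrary initial point and arbitrary higher levels, and compare with the nearest grid point. At each time the two angles lie on the plateau of the same bump of level $k+1$. Fix all the variables except those of these bumps.

The function $a$ has Lipschitz constant $O(1/w)$, and $\sigma_{k+2}=\sigma_{k+1}^9$. The interval on which each $a(\theta_n)$ is uniform therefore moves by at most $\sigma_{k+1}^{3/2}$. The change in $x_0$ amounts to multiplying $a(\theta_0)$ by $1+O(\sigma_{k+1}^2)$. Hence the two laws of $(x_1,\dots,x_{L_{k+1}})$ differ in total variation by at most $CL_{k+1}\sigma_{k+1}^{1/2}$.

When $\psi=1_K$, the observable also depends on $\theta$, through at most $L_0$ jumps. Each jump affects at most one time, so the average changes by at most $L_k^{-2}$. In both cases,
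$$\mathbb P_{k+1}\big(|A_{L_{k+1}}-\bar\psi|>e_k+3L_k^{-1/4}\big)\le\sigma_{k+1}^{1/3}.$$
By (6), $\mathbb E_{k+1}A_{L_{k+1}}^2\le C\ln^2(1/\sigma_{k+1})$. The Cauchy–Schwarz inequality now shows that the levels below $k+1$ are good.

*Conclusion.* The excluded sets have total probability at most $1/L_0$. Those that decide whether (14) is available depend only on levels below $k$. The ranges $[L_{k+1},L_{k+2}]$ cover all large $N$, and $\sum_k L_{k+2}q_k<\infty$. For each initial point, the Borel–Cantelli lemma thus gives the claim for almost every $\xi$ that is never excluded. Fubini's theorem completes the proof. ∎

Fix $\xi$ for which Lemma 5 holds for both observables. The averages of $\ln(a/\alpha)$ converge to $\int\ln(\bar a/\alpha)+O(\sigma_0)$. For almost every orbit, therefore,
$$\limsup_{N\to\infty}|\lambda_N-\Lambda^*|\le L_0^{-1/5},\tag{15}$$
and the times spent outside $K$ have upper density at most $\gamma=2w^{1/2}$. Call an orbit with this density property *regular*.

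### D. From a doubled torus to a SNA

**Before the crisis.** For $\delta<0$, the first part of Lemma 3(i) applies at every kick. Over each gap, a settled interval is mapped into a settled interval with derivative at most $L_0^Ce^{-c/w}<\frac12$, and the labels alternate.

Orbits started on the cycle at a remote past time, in the middle of a gap, therefore converge uniformly at time zero to two functions $\varphi_0(\theta)$ and $\varphi_1(\theta)$. The same starting time serves for all nearby $\theta$, so these functions are continuous. The map interchanges them. They never meet, since their orbits settle in different bands.

A regular orbit lies in $K$ during the first half of some gap. It is then settled at the next kick, and converges exponentially to these curves. This proves (a).

**After the crisis: synchronization.** Let $\delta>0$. We use an argument of Pliss type [18]. Take two regular orbits over the same $\theta$, where the orbit of $\theta$ avoids the jumps of $j$. Put
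$$\Delta_n=e^{u_{j(\theta_n)}}|x_n-x_n'|.$$
We always have $\Delta_{n+1}\le e^{C_1}\Delta_n$, for a constant $C_1>0$. If $(\theta_n,x_n)\in K$ and $\Delta_n\le2d$, then $\Delta_{n+1}\le e^{\Lambda_0/2}\Delta_n$. Fix $\eta>0$ with $\eta C_1+(1-\eta)\Lambda_0/2\le\Lambda_0/4$.

Call $n$ *bad* if the first orbit spends a fraction greater than $\eta$ of some window $[n,n+t)$ outside $K$. Choosing such windows successively from the left covers all bad times by disjoint windows. Counting up to their right endpoints shows that the bad times have lower density at most $\gamma/\eta$.

For small $w$ we have $\gamma/\eta+\gamma<1$. Hence there is a time $n$ that is not bad and at which the second orbit lies in $K$. Both orbits are then in $V_{j(\theta_n)}$, so $\Delta_n\le2d$. By induction, $\Delta_{n+t}\le2d\,e^{t\Lambda_0/4}$. The two orbits converge exponentially to each other.

**The invariant graph.** Since $K$ is closed, a limit of empirical measures of a regular orbit gives $K$ mass at least $1-\gamma$. So does one of its ergodic components, $\rho$. The measure $\rho$ projects to Lebesgue measure on the circle. Let $\rho_\theta$ be its conditional measures.

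By the ergodic theorem, $\rho$-almost every orbit is regular. We now follow a familiar argument for random maps [19]. The measure $\int\rho_\theta\otimes\rho_\theta\,d\theta$ is invariant for pairs of orbits, because the rotation is invertible. Almost every pair converges, so by Poincaré recurrence this measure lies on the diagonal.

Thus $\rho$ is carried by an invariant graph $\varphi$. By synchronization, Lebesgue almost every orbit converges exponentially to $\varphi$.

**Strangeness.** Let $h_a(x)=\frac12\big(1+\sqrt{1-4x/a}\,\big)$ be the right inverse branch. The map $h_\alpha$ preserves $(p_0,p_1)$ and attracts its compact subsets to $z$. By (2), $z\le h_a(z)<p_1$ for $\alpha\le a\le\alpha+\beta$.

A backward orbit that is near $z$ at a kick therefore stays in a fixed compact subinterval of $(p_0,p_1)$. It returns near $z$ before the preceding kick, and the derivative over the gap is $O(e^{-c/w})$. Backward orbits started at $z$ in the remote future thus converge uniformly to a continuous invariant curve $\Gamma$. For small $d$, this curve lies strictly between $V_0$ and $V_1$.

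Suppose that $\varphi$ agrees almost everywhere with a continuous function on some open interval. By invariance, the same holds on the forward translates of that interval. Finitely many translates cover the circle, and the continuous versions agree on overlaps. We may therefore take $\varphi$ continuous and invariant everywhere.

Each value of $j(\theta)$ occurs on a set of measure at least $1/3$, and $\rho(K)\ge1-\gamma$. Hence $\varphi$ takes values in both $V_0$ and $V_1$, and so it meets $\Gamma$. The two curves then agree along a dense orbit, and therefore everywhere. This is impossible, since $\Gamma$ avoids $V_0$ and $V_1$. This proves (b).

**The exponent.** In both cases the attractor carries an ergodic measure; for $\delta<0$ it gives equal weight to the two curves. Let $\Lambda\in[-\infty,\infty)$ be the integral of $\ln|a(\theta)(1-2x)|$ with respect to it.

Truncating the logarithm shows that $\limsup\lambda_N\le\Lambda$ for almost every orbit. By (15), $\Lambda$ is finite. The ergodic theorem then gives $\ln|1-2x_n|=o(n)$ along almost every orbit on the attractor. Since almost every orbit approaches the attractor exponentially, $\lambda_N\to\Lambda$.

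By (15), $|\Lambda-\Lambda^*|\le L_0^{-1/5}$. Also $\Lambda^*=\Lambda_0+O(w)$, so $\Lambda<0$. Finally, $L_0^{-1/5}\ll w\sqrt{|\delta|}$ throughout the stated range, and Proposition 2 gives (9) and (10). This completes the proof of the theorem. ∎

## IV. SUMMARY

We have derived the Lyapunov exponent of a pulsed logistic map on both sides of a band-merging crisis, up to an error smaller than every power of the pulse width. The doubled torus gives way to a one-band SNA that attracts almost every orbit. The exponent rises through the transition, so a decrease such as the one observed in [3] is not a general consequence of band merging.

The logarithm in (10) has a simple origin. An orbit that grazes the unstable torus gains about $\kappa\ln(1/\delta)$ in its sum of stretch exponents. While the bands alternate regularly, these gains produce only a square-root singularity. Each switch of bands upsets the alternation and adds half of one such gain. The switches occur at the frequency $\nu$ of Eq. (8), which has a plateau in every third Fibonacci scale.

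A power-law fit to $\sqrt\delta\,\ln(1/\delta)$ returns an exponent below $1/2$, although the switching rate scales with exponent $1/2$. This resembles the discrepancy reported in [5]. That observation concerns a different transition, and we do not claim to have explained it.

The theorem has three limitations:

1. It requires narrow pulses and $|\delta|\ge L_0^{-1/5}$, so it does not cover the cosine forcing $w=1/2$.
2. Its infinite-time statements hold for most perturbations $\xi$. For the bare pulse we obtain only the finite-time result of Sec. III B.
3. The two-band attractor here is regular, whereas in [3] it is reported to be strange already. Our result therefore does not contradict those computations.

Whether (10) extends to mergings of two strange bands remains open.
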